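\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\kk}{\mathbf k}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}
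\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

\title{ADAPTED PAIRS FOR BIPARABOLIC SUBALGEBRAS: POLYNOMIALITY, CLASSIFICATION AND FREENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fa$ be the canonical truncation of a biparabolic subalgebra $\q$ of a simple Lie algebra. We show in all types that an adapted pair for $\fa$ forces the invariant algebra to be polynomial and always yields a Weierstrass section. Every adapted pair is shown to be equivalent to an explicit one, attached to a pair of partial Coxeter elements. In types $A$ and $C$ this gives a complete classification and decides existence. In these two types we also prove that the nilfibre is a complete intersection, so that $S(\q)$ and $U(\q)$ are free over their semicentres.
\end{abstract}

\section{Introduction.}

We work over an algebraically closed field $\kk$ of characteristic zero. For an algebraic Lie algebra $\fa$, let $Y(\fa)$ be the algebra of invariants in the symmetric algebra $S(\fa)$ and $Sy(\fa)$ the span of the semi-invariants. The index $\ell(\fa)$ is the least codimension of a co-adjoint orbit, and $\eta\in\fa^*$ is regular if its orbit has this codimension.

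\subsection{}\label{1.1}

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, root system $\Delta$ and simple roots $\pi$. Fix $\pi_1,\pi_2\subset\pi$ with
$$\pi_1\cup\pi_2=\pi,\qquad \pi_0:=\pi_1\cap\pi_2\neq\pi .$$
Let $\Delta_i$ be the root system with basis $\pi_i$, $W_i$ its Weyl group and $w_i$ the longest element of $W_i$. The biparabolic subalgebra $\q$ is spanned by $\h$ and the root vectors $x_\beta$, $\beta\in\Delta_1^+\cup\Delta_2^-$. It is parabolic if $\pi_1=\pi$. Let $\Lambda$ be the set of weights of $Sy(\q)$ and $\h_\Lambda\subset\h$ their common kernel. Replacing $\h$ by $\h_\Lambda$ gives the canonical truncation of $\q$, which from now on is denoted by $\fa$. One has $Y(\fa)=Sy(\q)$.

An \emph{adapted pair} $(h,\eta)$ consists of a semisimple $h\in\fa$ and a regular $\eta\in\fa^*$ with $h.\eta=-\eta$. Two pairs are \emph{equivalent} if their second terms lie in the same co-adjoint orbit. A \emph{Weierstrass section} is an affine subspace $\eta+V\subset\fa^*$ such that restriction is an isomorphism $Y(\fa)\to\kk[\eta+V]$. The \emph{nilfibre} $\mathscr N(\fa)$ is the zero set of the homogeneous invariants of positive degree.

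\subsection{}\label{1.2}

For $\g$ itself the theorems of Chevalley and Kostant \cite{Ko} say that $Y(\g)$ is polynomial, that the principal triple gives a Weierstrass section, and that $S(\g)$ is free over $Y(\g)$. Fauquant-Millet and Joseph set out to extend this theory to $\fa$.

Polynomiality holds in types $A$ and $C$ \cite{FJ0,J1,J2} and can fail in type $E_8$ \cite{Y}. Adapted pairs always exist in type $A$ \cite{J4}, but need not exist in type $C$ \cite{J6}. Further families were constructed in \cite{J5,FL1,FL2,F}. If $Y(\fa)$ is already known to be polynomial, then an adapted pair gives a Weierstrass section \cite{JS}.

The account in \cite{FJ} leaves three basic questions open.
\begin{enumerate}
\item Does an adapted pair give a Weierstrass section when polynomiality is not assumed \cite[1.4--1.6]{FJ}?
\item What are all the adapted pairs? This was unknown even in type $A$ \cite[1.7]{FJ}. In particular, does each have a \emph{minimal presentation}, that is, an equivalent pair in which the roots occurring in $\eta$ restrict to a basis of $\h_\Lambda^*$ \cite[2.3.3]{FJ}?
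\item Is $\mathscr N(\fa)$ equidimensional when $Y(\fa)$ is polynomial \cite[2.1.2]{FJ}? It was known to be a complete intersection when it is irreducible and an adapted pair exists \cite{J3,FJ}, but it is often reducible.
\end{enumerate}

\subsection{}\label{1.3}

We answer the first question in all types. Let $\sigma_i$ be the involution $-w_i$ of $\pi_i$. The relations $\sigma_1\alpha\sim\sigma_2\alpha$, $\alpha\in\pi_0$, generate an equivalence relation on $\pi$, whose equivalence classes we call simply \emph{classes}. Let $\varpi_\gamma$ be the fundamental weights, and for a class $\Gamma$ set
$$\lambda_\Gamma=\sum_{\gamma\in\Gamma}\varpi_\gamma,\qquad \delta_\Gamma=w_2\lambda_\Gamma-w_1\lambda_\Gamma .$$

\begin{thm}\label{A}
Suppose that $\fa$ admits an adapted pair $(h,\eta)$. Then $Y(\fa)$ is polynomial, with one generator of weight $\delta_\Gamma$ for each class $\Gamma$. Moreover $\eta+V$ is a Weierstrass section for every $h$-stable complement $V$ to $\fa.\eta$ in $\fa^*$, and the eigenvalues of $h$ on $V$ do not depend on the pair.
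\end{thm}

In particular Yakimova's example in type $E_8$ admits no adapted pair, although one was hoped for in \cite[1.4]{FJ}. The theorem is special to biparabolics, see \ref{4.4}.

\subsection{}\label{1.4}

The answer to the second question is expressed in the Weyl group.

\begin{defi}
A \emph{Coxeter pair} is an element $c=(c_1,c_2)$ of $W_1\times W_2$ such that

(i) reduced expressions of $c_1$ and $c_2$, taken together, contain exactly one letter from each class;

(ii) the elements $\kappa_i:=w_ic_i$ satisfy $\kappa_1^2=\kappa_2^2=1$.
\end{defi}

Coxeter pairs can be read off from the Dynkin diagram (\ref{5.2}). Set $w_c=\kappa_1\kappa_2$ and let $\ft_c$ be its fixed space in $\h$. Let $\K_i$ be the Kostant cascade of the system of roots of $\Delta_i$ vanishing on $\ft_c$. Writing $x_\beta^*$ for the linear form dual to $x_\beta$, put
$$\eta_c=\sum_{\beta\in\K_1}x_\beta^*+\sum_{\beta\in\K_2}x_{-\beta}^* .$$
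We shall see that $\K_1\sqcup\K_2$ restricts to a basis of $\h_\Lambda^*$, so there is a unique $h_c\in\h_\Lambda$ with $h_c.\eta_c=-\eta_c$.

Say that $\q$ is of \emph{type $AC$} if all connected components of $\pi_1$ and $\pi_2$ are of type $A$ or $C$. This covers all biparabolics of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, and many in the other types.

\begin{thm}\label{B}
(i) In all types, every adapted pair for $\fa$ is equivalent to $(h_c,\eta_c)$ for some Coxeter pair $c$. In particular it has a minimal presentation.

(ii) The elements $\eta_c$ and $\eta_{c'}$ lie in the same co-adjoint orbit if and only if $w_c$ and $w_{c'}$ are conjugate under $W_0$.

(iii) If $\q$ is of type $AC$, then $(h_c,\eta_c)$ is an adapted pair for every Coxeter pair $c$. The equivalence classes of adapted pairs are then in bijection with the $W_0$-conjugacy classes of the elements $w_c$.
\end{thm}

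In type $A$ Coxeter pairs always exist. This recovers the existence theorem of \cite{J4}, which was also obtained by modifying the two cascades. The new point there is that the list is exhaustive. For parabolics in type $C$ the criterion for existence is made explicit in \ref{5.7}.

Outside type $AC$ assertion (iii) can fail. There the theorem reduces the classification to testing the regularity of finitely many explicit elements, a test which we do not carry out.

\subsection{}\label{1.5}

We answer the third question in type $AC$.

\begin{thm}\label{C}
Let $\q$ be of type $AC$. Then the homogeneous generators of $Y(\fa)$ form a regular sequence, so $\mathscr N(\fa)$ is a complete intersection of pure codimension $\ell(\fa)$. Moreover $S(\q)$ is free over $Sy(\q)$, and the enveloping algebra $U(\q)$ is free over its semicentre.
\end{thm}

No adapted pair is needed here, and $\mathscr N(\fa)$ may contain no regular element.

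\subsection{}\label{1.6}

To prove Theorems \ref{A} and \ref{B} we view $\q^*$ as a tangent space to a homogeneous space $X$ whose semi-invariants are polynomial in every type. An adapted pair exponentiates to a regular point of the nilfibre of $X$, and information is brought back to $\q^*$ through a tangent cone.

Several ingredients are known. The space $X$ is the one attached to a Manin pair in \cite{AK}. Its semi-invariants, and the two bounds on $Sy(\q)$ rederived in \ref{3.2} and \ref{6.3}, are a form of those in \cite{FJ0,J1,J2}. The idea of using an adapted pair to bound $Y(\fa)$ from above is due to Joseph \cite{J5}. In \cite{FL2,F} that bound was compared with the lower bound case by case, whereas we show that they always agree. The argument of \ref{3.3} is of a kind used by Knop \cite{Kn} and Panyushev. Coxeter elements were suggested by Steinberg's cross-section \cite{St} and its analogue for Lusztig's stable pieces \cite{He}; for the Borel subalgebra see also \cite{J6}.

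\section{Preliminaries.}

\subsection{}\label{2.1}

Identify $\h$ with $\h^*$ through the Killing form. Let $\fl_i$ be the Levi subalgebra with roots $\Delta_i$. Let $\n_1$, resp.\ $\n_2$, be the span of the root vectors with roots in $\Delta_1^+$, resp.\ $\Delta_2^-$, and set $\fb_i=\h+\n_i$. Let $H,L_i,Q,A$ be the connected subgroups of the simply connected group of $\g$ with Lie algebras $\h,\fl_i,\q,\fa$. Thus $Q=HA$ and $Q/A$ is a torus.

The length of a Weyl group element $w$ is denoted by $|w|$. The \emph{rank} of a linear form $\eta$ on a Lie algebra is the rank of $(y,y')\mapsto\eta([y,y'])$. Set $\delta=w_2-w_1$ and let $E_i\subset\h$ be the $(-1)$-eigenspace of $w_i$. Since $w_1$ and $w_2$ agree on $\ker\delta$ and preserve it,
\begin{equation}\label{ker}
\ker\delta=(E_1\cap E_2)\oplus(E_1+E_2)^\perp .
\end{equation}

We use the following published results.
\begin{itemize}
\item[(R1)] One has $Sy(\q)=Y(\fa)=Sy(\fa)$ and $\dim\q+\ell(\q)=\dim\fa+\ell(\fa)$. See \cite{OV}.
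\item[(R2)] One has $\ell(\q)=\dim\h+\dim E_1+\dim E_2-2\dim(E_1+E_2)$, which is $\dim\ker\delta$. This holds for every biparabolic of a reductive Lie algebra. It was conjectured in \cite{TY} and proved in \cite{J1}.
\item[(R3)] Let $\fb=\h+\n$ be a Borel subalgebra of a reductive Lie algebra, with longest element $w$. The Kostant cascade $\K$ is a strongly orthogonal set of positive roots with $w=\prod_{\beta\in\K}s_\beta$. The form $\sum_{\beta\in\K}x_\beta^*$ has rank $\dim\n+|\K|$ on $\fb$. Restriction to $(\h^*)^w+\sum_{\beta\in\K}\kk x_\beta^*$ is injective on $S(\fb)^{\n}$. See \cite{J0,Ko2}.
\item[(R4)] Suppose that $Y(\fa)$ is polynomial. If $(h,\eta)$ is an adapted pair and $V$ an $h$-stable complement to $\fa.\eta$, then $\eta+V$ is a Weierstrass section. The eigenvalues of $h$ on $V$ are the degrees of the generators minus one \cite[Cor.~2.3]{JS}.
\end{itemize}

\subsection{}\label{2.2}

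Let $\mathscr G$ be the graph on $\pi$ whose edges of colour $i\in\{1,2\}$ are the orbits of $\sigma_i$ in $\pi_i$, a one-point orbit being a loop. Each vertex lies on at most one edge of each colour. So a component of $\mathscr G$ is either a cycle of even length or a path with $0$, $1$ or $2$ loops at its ends. Let $n_\circ,n_0,n_1,n_2$ be the numbers of components of these four kinds.

A component with a loop is a single class. A component without loops consists of two classes, each containing one end of every edge. Hence the number of classes is
$$\ell:=2n_\circ+2n_0+n_1+n_2 .$$
The vectors $\gamma+\sigma_i\gamma$, one for each edge of colour $i$, form a basis of $E_i$. It follows that
\begin{equation}\label{dims}
\begin{gathered}
\dim E_1+\dim E_2=|\pi|+n_2-n_0,\\
\dim E_1\cap E_2=n_\circ+n_2,\qquad \dim(E_1+E_2)^\perp=n_\circ+n_0 .
\end{gathered}
\end{equation}
Set $P=\{\lambda\in\h^*\mid\delta\lambda\perp\pi_0\}$. It contains $\ker\delta$.

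\begin{lemma}
(i) The $\lambda_\Gamma$ form a basis of $P$ and freely generate the monoid $P^+$ of its dominant integral elements.

(ii) There is $\zeta\in\h$ such that every $\delta_\Gamma(\zeta)$ is a positive integer.

(iii) One has $\delta(P)=\pi_0^\perp\cap(\ker\delta)^\perp=\pi_0^\perp\cap(E_1+E_2)$, and $\dim\delta(P)=n_0+n_1$.
\end{lemma}

\begin{proof}
(i) For $\alpha\in\pi_0$ one has $\langle\delta\lambda,\alpha^\vee\rangle=\langle\lambda,(\sigma_1\alpha)^\vee\rangle-\langle\lambda,(\sigma_2\alpha)^\vee\rangle$.

(ii) Let $\alpha(\zeta)$ be $1$, $0$, $-1$ for $\alpha$ in $\pi_1\setminus\pi_0$, $\pi_0$, $\pi_2\setminus\pi_0$ respectively. The element $\lambda_\Gamma-w_i\lambda_\Gamma$ lies in $\mathbb N\pi_i$, and its support is the union of the connected components of $\pi_i$ which meet $\Gamma$. So $\delta_\Gamma(\zeta)\geq0$. If equality held, the components of $\pi_1$ and $\pi_2$ through any $\gamma\in\Gamma$ would lie in $\pi_0$. They would coincide and form a connected component of $\pi$, contradicting $\pi_0\neq\pi$.

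(iii) As $\delta$ is self-adjoint, $\im\delta=(\ker\delta)^\perp$. Now use \eqref{ker}, \eqref{dims} and $E_1\cap E_2\subset\kk\pi_0$.
\end{proof}

\subsection{}\label{2.3}

Give $\fb_1$ degree $0$ and $x_{-\alpha}\in\n_2$ degree $\hgt\alpha$. Brackets within $\fb_1$ or within $\fb_2$ are homogeneous, whilst brackets between $\n_1$ and $\n_2$ lower the degree. The associated graded Lie algebra is therefore
$$\s=\h\ltimes(\n_1\oplus\n_2)\subset\fb_1\oplus\fb_2 ,$$
with $\h$ embedded diagonally. Let $\gr f\in S(\s)$ be the top component of $f\in S(\q)$.

\begin{lemma}
(i) If $f\in Sy(\q)$ has weight $\chi$, then $\gr f$ is $(\n_1\oplus\n_2)$-invariant of weight $\chi$. Moreover $\Lambda\subset\delta(P)$.

(ii) Let $\K_i\subset\Delta_i^+$ be such that $\K_1\sqcup\K_2$ is linearly independent. Set $\eta_1=\sum_{\beta\in\K_1}x_\beta^*$ and $\eta_2=\sum_{\beta\in\K_2}x_{-\beta}^*$. Then the rank of $\eta_1+\eta_2$ on $\q$ is at least the sum of the ranks of the $\eta_i$ on $\fb_i$. This holds for every biparabolic of a reductive Lie algebra.
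\end{lemma}

\begin{proof}
(i) The first assertion is clear. By (R3) it gives $\chi\in E_1+E_2$. Also $\chi\perp\pi_0$, so Lemma \ref{2.2}(iii) applies.

(ii) Choose a rational $\theta\in\h$ with $\beta(\theta)=0$ on $\K_1$ and $\beta(\theta)=\hgt\beta$ on $\K_2$, and add the eigenvalue of $\ad\theta$ to the above degree. Then $\eta_1+\eta_2$ has degree $0$, and its alternating form on $\s$ is the extreme component of its alternating form on $\q$. So the rank on $\q$ is at least the rank on $\s$. Choose a basis of $\h$ dual to a basis containing $\K_1\sqcup\K_2$. The form on $\s$ then splits as the orthogonal sum of the forms of $\eta_1$ and $\eta_2$.
\end{proof}

\section{A homogeneous space tangent to $\q^*$.}

\subsection{}\label{3.1}

Write $Q=L_0U_1U_2$, where the unipotent groups $U_1$ and $U_2$ have roots $\Delta_1^+\setminus\Delta_0$ and $\Delta_2^-\setminus\Delta_0$. They commute, so $lu_1u_2\mapsto(lu_1,lu_2)$ embeds $Q$ in $D:=L_1\times L_2$. Set
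$$X=D/Q,$$
with base point $o$. Equip $\fd=\fl_1\oplus\fl_2$ with the Killing form of $\g$ on $\fl_1$ and its negative on $\fl_2$. Then $\q$ is isotropic and $\dim\fd=2\dim\q$. Hence $T_oX=\fd/\q\simeq\q^*$ as $Q$-modules.

Since $\pi\setminus\pi_0$ is the disjoint union of $\pi\setminus\pi_1$ and $\pi\setminus\pi_2$, restriction of characters from $D$ to $Q$ is bijective. Also $\Pic D=0$, the derived group of $D$ being simply connected. So $\Pic X=0$ and the units of $\kk[X]$ are constant.

\subsection{}\label{3.2}

Let $Z$ be the connected centre of $L_0$ and set $Q'=[L_0,L_0]U_1U_2$.

\begin{lemma}
(i) The algebra $\kk[X]^{Q'}$ is polynomial on generators $F_\Gamma$ indexed by the classes. The generator $F_\Gamma$ has weight $(-w_1\lambda_\Gamma,w_2\lambda_\Gamma)$ under $Z\times Z$, and so weight $\delta_\Gamma$ under $Q$.

(ii) One has $\ch Sy(\q)\geq\prod_\Gamma(1-e^{\delta_\Gamma})^{-1}$.

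(iii) One has $\kk\Lambda=\delta(P)$ and $\ell(\fa)=\ell$.
\end{lemma}

\begin{proof}
(i) Let $V_i(\lambda)$ be the simple $L_i$-module of highest weight $\lambda$. The $U_1U_2$-invariants of $V_1(\lambda)\otimes V_2(\mu)^*$ form the $L_0$-module $V_0(\lambda)\otimes V_0(\mu)^*$. Frobenius reciprocity therefore gives
$$\kk[X]=\bigoplus_{\lambda\ \mathrm{dominant}}V_1(\lambda)^*\otimes V_2(\lambda).$$
The $U_1U_2$-invariants of a summand are the tensor product of the simple $L_0$-modules of highest weight $-w_1\lambda$ and of lowest weight $w_2\lambda$. This contains a non-zero $[L_0,L_0]$-invariant $F_\lambda$ if and only if $\lambda\in P^+$, and $F_\lambda$ is then unique up to a scalar. It has a non-zero component of extremal weight $(-w_1\lambda,w_2\lambda)$.

Multiplying these components shows that $F_\lambda F_\mu$ is a non-zero multiple of $F_{\lambda+\mu}$ plus a combination of the $F_\nu$ with $\nu<\lambda+\mu$. By Lemma \ref{2.2}(i) the $F_\Gamma:=F_{\lambda_\Gamma}$ are free generators.

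(ii) By Lemma \ref{2.2}(ii), the weight spaces of $Q$ in $\kk[X]^{Q'}$ are finite dimensional. Filter them by order of vanishing at $o$. The associated graded spaces embed in $\kk[T_oX]=S(\q)$ and consist of semi-invariants of the same weight.

(iii) The first assertion follows from (ii) and Lemma \ref{2.3}(i). Then (R1) and (R2) give $\ell(\fa)=\dim\ker\delta+\dim\delta(P)=\dim P=\ell$.
\end{proof}

\subsection{}\label{3.3}

Let $\hat Z$ be the largest subtorus of $Z\times Z$ fixing all the $F_\Gamma$, and set $\hat A=Q'\hat Z\subset D$. This group contains $A$ and is normalised by $Q$. View $\kk\Lambda$ as the annihilator of $\fa$ in $\q^*$, so that $\fa^*=\q^*/\kk\Lambda$. Let $F=(F_\Gamma):X\to\kk^\ell$.

\begin{lemma}
(i) The tangent space at $o$ to $\hat A.o$ is $\kk\Lambda$.

(ii) The least codimension of an $\hat A$-orbit in $X$ is $\ell$, and $F$ is smooth along every orbit of this codimension.
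\end{lemma}

\begin{proof}
(i) The Lie algebra of $Z$ is $\pi_0^\perp$. A pair $(z+y,z)$ with $y,z\in\pi_0^\perp$ has image $y$ in $\q^*$. It is tangent to $\hat Z$ if and only if $(w_1\lambda,y)=(\delta\lambda,z)$ for all $\lambda\in P$. Given $y$, such a $z$ exists if and only if $y$ is orthogonal to $w_1\ker\delta=\ker\delta$. Apply Lemmas \ref{2.2}(iii) and \ref{3.2}(iii).

(ii) A semi-invariant of $\hat A$ is $Q'$-invariant, so is a polynomial in the $F_\Gamma$. By \ref{3.1}, every $\hat A$-stable prime divisor $B\subset X$ is therefore the divisor of $p\circ F$ for some irreducible polynomial $p$. It follows that the $F_\Gamma$ generate the field $\kk(X)^{\hat A}$. Rosenlicht's theorem gives the first assertion.

If $p'\circ F$ vanishes on $B$, then $(p'/p)\circ F$ is a regular invariant, so $p$ divides $p'$. Thus $B$ dominates the hypersurface $p=0$. At a general point of $B$, the map $dF$ sends the tangent space of $B$ onto that of this hypersurface, and $d(p\circ F)\neq0$. Hence $dF$ is surjective there.

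On the open set where the orbits have codimension $\ell$, their conormal spaces form a vector bundle of rank $\ell$, and $\bigwedge_\Gamma dF_\Gamma$ is a non-zero section of its determinant. The zero set of this section is an $\hat A$-stable divisor, so by the previous paragraph it is empty.
\end{proof}

\section{Adapted pairs give Weierstrass sections.}

\subsection{}\label{4.1}

Let $(h,\eta)$ be an adapted pair. After conjugation we may assume $h\in\h_\Lambda$. Then $\eta$ is a combination of forms $x_\beta^*$ with $\beta(h)=1$. These equations have a rational solution, so there are a one-parameter subgroup $\nu$ of $H\cap A$ and an integer $r>0$ with $\nu(t).\eta=t^r\eta$. Only this property and the regularity of $\eta$ are used in \ref{4.1} and \ref{4.2}.

Extend $\eta$ to $\q$ by zero on $\h$. Let $\tilde\eta\in\fd$ be its unique lift to the span of the root vectors of $\fd$ opposite to $\n_1\oplus\n_2$. Then $\tilde\eta$ is nilpotent and involves the same $H$-weights as $\eta$. Set
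$$p_t=\exp(t\tilde\eta).o\in X .$$
Since $\nu(t).p_1=p_{t^r}$, the points $p_t$ with $t\neq0$ lie in one $A$-orbit. Let $O=\hat A.p_1$.

Translation by $\exp(t\tilde\eta)$ identifies $T_{p_t}X$ with $\q^*$. The tangent space to $O$ becomes the image of
$$\phi_t:\operatorname{Lie}\hat A\to\fd/\q,\qquad y\mapsto\exp(-t\ad\tilde\eta)(y)+\q .$$

\begin{lemma}
The orbit $O$ has codimension $\ell$, and $\lim_{t\to0}\im\phi_t=\kk\Lambda+\fa.\eta$. The map $F$ vanishes on $O$ and is smooth along it.
\end{lemma}

\begin{proof}
One has $\im\phi_0=\kk\Lambda$, and
\begin{equation}\label{first}
\phi_t(y)=t\,y.\eta+O(t^2)\qquad(y\in\fa).
\end{equation}
So the limit, taken in the Grassmannian, contains $\kk\Lambda+\fa.\eta$. The latter has codimension $\ell$ because $\eta$ is regular. Lemma \ref{3.3}(ii) now gives equality and smoothness. Finally $F$ is constant on $O$, whose closure contains $o$. Since $H$ fixes $o$ and $\delta_\Gamma\neq0$, we have $F(o)=0$.
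\end{proof}

\subsection{}\label{4.2}

\begin{lemma}
In $\fa^*$ one has $Q.\eta=A.\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{4.1}, $\overline O$ is an irreducible component of $F^{-1}(0)$. It is therefore stable under the connected group $Q$. Its tangent cone $\mathscr C\subset\q^*$ at $o$ is $Q$-stable, has pure codimension $\ell$ and contains $\eta$.

The ideal of $\overline O$ is stable under the vector fields coming from $\hat A$. So its ideal of leading terms at $o$ is stable under differentiation along $T_o(\hat A.o)=\kk\Lambda$. Thus $\mathscr C$ is the preimage of a closed $Q$-stable subset of $\fa^*$ of pure codimension $\ell$. This subset contains $\overline{A.\eta}$, which has the same codimension and is therefore one of its components. Hence $\overline{A.\eta}$ is $Q$-stable. Since $A$ is normal in $Q$, so is its dense $A$-orbit.
\end{proof}

\subsection{}\label{4.3}

\begin{prop}
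After replacing $\eta$ by an $A$-conjugate, there is a torus $T\subset H$ which fixes $\eta$ and satisfies $\h=\h_\Lambda\oplus\ft$, where $\ft=\operatorname{Lie}T$. The weights of $T$ on $\fa^*/\fa.\eta$ are the restrictions of the $-\delta_\Gamma$, and none of them is zero.
\end{prop}

\begin{proof}
By Lemma \ref{4.2}, the connected stabiliser $Q_\eta$ of $\eta\in\fa^*$ maps onto the torus $Q/A$. It is normalised by $\nu(\kk^*)$. Choose a maximal torus of $Q_\eta\,\nu(\kk^*)$ containing $\nu(\kk^*)$. It contains a maximal torus $T$ of $Q_\eta$, and $T$ maps onto $Q/A$. As $Q=HA$, conjugation by an element of $A$ brings both $T$ and $\nu$ into $H$. We apply \ref{4.1} to the resulting $\eta$.

Now $T$ fixes $\tilde\eta$ and every $p_t$, and $\phi_t$ is $T$-equivariant. For $t\neq0$, the differential of $F$ identifies the cokernel of $\phi_t$ with $\kk^\ell$, on which $T$ has weights $-\delta_\Gamma$. Weight multiplicities are constant in a family of $T$-stable subspaces, so the same holds for the limit $\q^*/(\kk\Lambda+\fa.\eta)=\fa^*/\fa.\eta$.

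Each $\delta_\Gamma$ is non-zero and vanishes on $\h_\Lambda$. Since $\h=\h_\Lambda+\ft$, it is non-zero on $\ft$. So the stabiliser $\fa^\eta=(\fa^*/\fa.\eta)^*$ contains no non-zero $T$-fixed vector. In particular $\ft\cap\h_\Lambda=0$.
\end{proof}

\subsection{}\label{4.4}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\eta$ and $T$ as in \ref{4.3}, and let $V_0$ be a $T$-stable complement to $\fa.\eta$. Then $A.(\eta+V_0)$ is dense in $\fa^*$, so restriction is a $T$-equivariant injection
$$Y(\fa)\longrightarrow\kk[\eta+V_0].$$
The target has $T$-character $\prod_\Gamma(1-e^{\delta_\Gamma})^{-1}$. Its weight spaces are finite dimensional, because $\ft$ contains an element congruent to $\zeta$ modulo $\h_\Lambda$. By Lemma \ref{3.2}(ii) the injection is surjective. So $Y(\fa)$ is polynomial. The generators have weights $\delta_\Gamma$ because $T$ maps onto $Q/A$. The remaining assertions follow from (R4).
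\end{proof}

\begin{rem}
The theorem does not extend to all Lie algebras without proper semi-invariants. Take $\mathfrak{sl}_2\ltimes M^*$, with $M$ the space of binary quintics. The quintic $x^4y$ has a co-adjoint orbit of the maximal dimension $6$ and is part of an adapted pair. Yet the invariant algebra $\kk[M]^{SL_2}$ is not polynomial.
\end{rem}

\section{The classification of adapted pairs.}

\subsection{}\label{5.1}

For a subspace $\ft\subset\h$, let $\Delta^\ft$ and $\Delta_i^\ft$ be the sets of roots in $\Delta$ and $\Delta_i$ which vanish on $\ft$, with the induced positive systems. The centraliser $\q^\ft$ is the biparabolic of $\g^\ft$ defined by $\Delta_1^\ft$ and $\Delta_2^\ft$. Let $\kappa_i$ be the longest element and $\K_i$ the cascade of $\Delta_i^\ft$. Call $\ft$ \emph{admissible} if
$$\h=\h_\Lambda\oplus\ft\quad\text{and}\quad\ker(\kappa_1-\kappa_2)=\ft .$$
By \eqref{ker} applied to $\q^\ft$, the set $\K_1\sqcup\K_2$ is then a basis of $\ft^\perp$, so it restricts to a basis of $\h_\Lambda^*$. Define $\eta_\ft$ by the formula in \ref{1.4}.

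\begin{lemma}
(i) Let $\ft$ be admissible. Then $\eta_\ft$ is non-degenerate on $\fa^\ft$, and every $\ft$-fixed element of $\fa^*$ with this property is $A$-conjugate to it.

(ii) In Proposition \ref{4.3} the space $\ft$ is admissible and $\eta\in A.\eta_\ft$.

(iii) Let $\ft,\ft'$ be admissible. Then $\eta_{\ft'}\in A.\eta_\ft$ if and only if the corresponding elements $\kappa_1\kappa_2$ and $\kappa_1'\kappa_2'$ are $W_0$-conjugate.
\end{lemma}

\begin{proof}
(i) By (R3) and Lemma \ref{2.3}(ii), the rank of $\eta_\ft$ on $\q^\ft$ is at least
$$\dim\n_1^\ft+\dim\n_2^\ft+|\K_1|+|\K_2|=\dim\fa^\ft .$$
Since $\q^\ft=\fa^\ft\oplus\ft$ with $\ft$ central, $\eta_\ft$ is non-degenerate on $\fa^\ft$. The $\ft$-fixed subspace of $\fa^*$ is $(\fa^\ft)^*$, and it has only one open co-adjoint orbit.

(ii) As $\fa^\eta$ has no zero weight, $\eta$ is non-degenerate on $\fa^\ft$. So $\q^\ft$ has index $\dim\ft$, and (R2) gives $\ker(\kappa_1-\kappa_2)=\ft$. Apply (i).

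(iii) The space $\ft$ is the fixed space of $\kappa_1\kappa_2$. If the two products are $W_0$-conjugate, then so are $\ft$ and $\ft'$. Since $W_0$ has representatives in $A$, part (i) applies.

Conversely, by (i) the space $\ft$ is its own centraliser in the stabiliser of $\eta_\ft$ in $\q$, so is the Lie algebra of a maximal torus of $Q_{\eta_\ft}$. If $\eta_{\ft'}\in A.\eta_\ft$, then $\ft$ and $\ft'$ are $Q$-conjugate, whence $\ft'=u\ft$ for some $u\in W_0$. The group $W_0$ preserves the signs of the roots outside $\Delta_0$. Multiplying $u$ by an element of the Weyl group of $\Delta_0^\ft$, we may assume that it preserves signs on all of $\Delta^\ft$. Then $u\kappa_iu^{-1}=\kappa_i'$.
\end{proof}

\subsection{}\label{5.2}

We now describe the Coxeter pairs. Let $I_i\subset\pi_i$ be the set of letters of $c_i$. The products of the $s_\alpha$, $\alpha\in I_i$, each taken once, correspond to the orientations of the Dynkin diagram of $I_i$. The condition $(w_ic_i)^2=1$ reads $\sigma_i(c_i)=c_i^{-1}$. It says that $\sigma_i$ preserves $I_i$ and reverses the orientation. By \ref{2.2} a Coxeter pair thus amounts to the following data.
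\begin{itemize}
\item[(a)] One edge in each component of $\mathscr G$, which must be a loop if the component has one. The set $I_i$ is the union of the chosen edges of colour $i$.
\item[(b)] An orientation of the Dynkin diagram of each $I_i$ which is reversed by $\sigma_i$.
\end{itemize}
An orientation as in (b) exists if and only if no two chosen loops of the same colour are adjacent in the Dynkin diagram.

\begin{lemma}
Let $c$ be a Coxeter pair. Then $\ft_c$ is admissible and $\kappa_i=w_ic_i$ is the longest element of $\Delta_i^{\ft_c}$. Thus $\eta_c=\eta_{\ft_c}$.
\end{lemma}

\begin{proof}
Write $c_i=s_{\alpha_m}\cdots s_{\alpha_1}$ and $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. The $\beta_j$ are the positive roots made negative by $c_i$, that is, the roots of $\Delta_i^+$ kept positive by $\kappa_i$. One has $c_ix=x-\sum_j\langle x,\beta_j^\vee\rangle\alpha_j$. Index these roots, for both values of $i$, as $\alpha_\Gamma,\beta_\Gamma$ with $\alpha_\Gamma\in\Gamma$.

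Take $y\in\ft_c$ and set $x=\kappa_1y=\kappa_2y$. Then $w_iy=c_ix$, so
\begin{equation}\label{inv}
(\delta_\Gamma,y)=(\lambda_\Gamma,c_2x-c_1x)=\pm(\beta_\Gamma,x).
\end{equation}
Suppose $y\in\h_\Lambda$. Then $x$ is orthogonal to all the $\beta_\Gamma$, hence to all the $\alpha_\Gamma$. So $c_ix=x$ and $w_1x=y=w_2x$, giving $x\in P$. An element of $P$ orthogonal to one root in each class is zero. Thus $\ft_c\cap\h_\Lambda=0$.

Next we claim that the $(-1)$-eigenspace of $\kappa_i$ has dimension $\dim E_i$ minus the number of loops in $I_i$. Argue by induction on $|c_i|$. If $\alpha$ is a first letter of $c_i$, then $\sigma_i\alpha$ is a last letter. If $\sigma_i\alpha\neq\alpha$, then $c_i=s_\alpha c's_{\sigma_i\alpha}$ and $\kappa_i$ is conjugate to $w_ic'$. If $\sigma_i\alpha=\alpha$, then $c_i=s_\alpha c'$ with $\alpha$ orthogonal to the letters of $c'$. In that case $\kappa_i=s_\alpha w_ic'$, where $w_ic'$ is an involution sending $\alpha$ to $-\alpha$, and the dimension drops by one. This proves the claim.

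There are $n_1+n_2$ chosen loops. By \eqref{dims} the dimensions of the two $(-1)$-eigenspaces add up to $|\pi|-n_0-n_1$, which is $\dim\h_\Lambda$ by Lemma \ref{2.2}(iii). So the common fixed space of $\kappa_1$ and $\kappa_2$ has codimension at most $\dim\h_\Lambda$. It is contained in $\ft_c$, so it equals $\ft_c$ and is a complement to $\h_\Lambda$.

Finally $x=y$ in \eqref{inv}, so no $\beta_\Gamma$ vanishes on $\ft_c$. Hence $\kappa_i$ makes every positive root of $\Delta_i^{\ft_c}$ negative. It fixes $\ft_c$ pointwise, so belongs to the Weyl group of that system and is its longest element.
\end{proof}

Theorem \ref{B}(ii) follows from this lemma and Lemma \ref{5.1}(iii).

\subsection{}\label{5.3}

Let $\ft$ be admissible. Form a bipartite graph $\mathscr B$ on two copies of $\Delta_1\cup\Delta_2$. For each $\beta\in\Delta_i$, join $\beta$ in the first copy to $\kappa_i\beta$ in the second by an edge of colour $i$. Vertices in $\Delta_0$ have valency two and the others valency one. All vertices of a component have the same restriction to $\ft$.

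Call an edge a \emph{crossing} if its two roots have the same sign. There is no crossing inside $\Delta^\ft$. With $c_i=w_i\kappa_i$, the total number of crossings is $2(|c_1|+|c_2|)$.

\begin{lemma}
Every component of $\mathscr B$ is a path. After replacing $\ft$ by an admissible $W_0$-conjugate, each path contains at most one crossing.
\end{lemma}

\begin{proof}
The vertices of a cycle lying in the first copy form an orbit of $\kappa_1\kappa_2$ in $\Delta_0$. Their sum lies in $\ft\cap\kk\pi_0\subset\ft\cap\h_\Lambda=0$. So their common restriction to $\ft$ is zero and the cycle lies in $\Delta^\ft$. It then has no crossing, so these roots all have the same sign and their sum is not zero. Hence there is no cycle.

Let $\rho$ be a dominant coweight vanishing exactly on $\Delta_0$. List the alternating words $v$ in $-\kappa_1,-\kappa_2$ by increasing length, starting with the empty word. Declare a root $\beta$ positive if the first non-zero number $\langle v\beta,\rho\rangle$ is positive. Such a number exists because every path leaves $\Delta_0$. This defines a positive system which agrees with $\Delta^+$ outside $\Delta_0$, so it is $u\Delta^+$ for some $u\in W_0$.

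Let $\beta_0,\dots,\beta_m$ be a path. Its crossings are the changes of sign in the sequence $(-1)^j\beta_j$. In the new positive system each term of this sequence has the sign of the nearer end, or of one of the two ends if it is the midpoint. So there is at most one change of sign. On a path in $\Delta^\ft$ the old signs of the sequence were constant, so they are unaltered. Thus $\kappa_i$ is still the longest element of $\Delta_i^\ft$, and $u^{-1}\ft$ has the required properties.
\end{proof}

\subsection{}\label{5.4}

Choose $\ft$ as in Lemma \ref{5.3}. Let $N$ be the number of paths both of whose ends are roots of $\q$. An end of colour $1$ is a root of $\q$ when it is positive, and an end of colour $2$ when it is negative. As colours alternate, a path has an odd number of crossings exactly when both or neither of its ends are roots of $\q$. Negation exchanges these two cases. Consequently
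\begin{equation}\label{N}
N=|c_1|+|c_2| .
\end{equation}

\begin{lemma}
If $\eta_\ft$ is regular, then $N\leq\ell$.
\end{lemma}

\begin{proof}
Set $\m=[\g^\ft,\g^\ft]$. Let $D_\m\subset D$ be the connected subgroup with Lie algebra $(\fl_1\cap\m)\oplus(\fl_2\cap\m)$. The orbit $X_\m=D_\m.o$ is irreducible of dimension $\dim\q\cap\m$. Let $d\in D_\m$ represent $(\kappa_1,\kappa_2)$.

We compute the stabiliser in $\q$ of $d^{-1}.o$. Its elements correspond to pairs
$$y=y_0+\sum u_\beta x_\beta,\qquad y'=y_0'+\sum u_\beta'x_\beta$$
in $\q$ with $y'=(\Ad d)y$ in $\fd$. This equation says that $\kappa_1y_0=y_0'=\kappa_2y_0$ and that, for each $\beta\in\Delta_i$, the coefficient $u'_{\kappa_i\beta}$ is a prescribed non-zero multiple of $u_\beta$. Here coefficients are zero at roots not belonging to $\q$. So the stabiliser is spanned by $\ft$ and one vector for each of the $N$ paths above.

These $N$ paths contain crossings, so the corresponding vectors have non-zero $\ft$-weights. The stabiliser therefore meets $\q\cap\m$ trivially, and $Q.d^{-1}o$ contains a dense subset of $X_\m$. Hence every point of $X_\m$ has a stabiliser of dimension at least $\dim\ft+N$.

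The points $p_t$ attached to $\eta_\ft$ in \ref{4.1} lie in $X_\m$. By \eqref{first}, for $t\neq0$ their $Q$-orbit has dimension at least $\dim\fa-\ell$. So their stabiliser has dimension at most $\dim\ft+\ell$.
\end{proof}

\subsection{}\label{5.5}

\begin{proof}[Proof of Theorem \ref{B}(i)]
By Lemmas \ref{5.1} and \ref{5.3}, we may assume $\eta=\eta_\ft$ with $\ft$ as in \ref{5.4}. Then $|c_1|+|c_2|\leq\ell$ by \eqref{N} and Lemma \ref{5.4}.

Suppose that a class $\Gamma$ contains no letter of $c_1$ or $c_2$. Then $c_i\lambda_\Gamma=\lambda_\Gamma$, so $\delta_\Gamma=\kappa_2\lambda_\Gamma-\kappa_1\lambda_\Gamma$ vanishes on $\ft$. It also vanishes on $\h_\Lambda$, contradicting $\delta_\Gamma\neq0$. So each of the $\ell$ classes contains a letter, necessarily exactly one. Thus $c=(c_1,c_2)$ is a Coxeter pair, with $\ft_c=\ft$ and $\eta_c=\eta$.
\end{proof}

\subsection{}\label{5.6}

\begin{proof}[Proof of Theorem \ref{B}(iii)]
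Write $\eta_c=\eta_1+\eta_2$ as in \ref{2.3}. It suffices to show that $\eta_i$ has rank at least $|\kappa_i|+|\K_i|$ on $\fb_i$. Indeed by Lemma \ref{2.3}(ii) the rank of $\eta_c$ on $\q$ is then at least
$$\dim\n_1+\dim\n_2-\ell+\dim\h_\Lambda=\dim\fa-\ell .$$
Since $\q=\fa\oplus\ft_c$ and $\ft_c$ stabilises $\eta_c$, the rank on $\fa$ is the same and $\eta_c$ is regular. We may treat each simple factor of $\fl_i$ separately, and we drop the index $i$.

\emph{Type $A$} (compare \cite{P}). Here $\kappa$ is an involution of $\{1,\dots,n\}$, and $\eta$ is the sum of the forms dual to the matrix units $e_{a,\kappa a}$ with $a<\kappa a$. The span of $\h$ and these matrix units contributes $2|\K|$ to the rank. The remaining $e_{ab}$ split into mutually orthogonal blocks, indexed by the pair of $\kappa$-orbits containing $a$ and $b$.

Only three kinds of pairs of orbits carry inversions of $\kappa$.
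\begin{itemize}
\item A fixed point $b$ and an orbit $\{a,a'\}$ with $a<b<a'$ carry two inversions. The form pairs $e_{ab}$ with $e_{ba'}$.
\item Orbits $\{a,a'\}$, $\{b,b'\}$ with $a<b<a'<b'$ carry two inversions. Again the form pairs $e_{ab}$ with $e_{ba'}$.
\item Orbits with $a<b<b'<a'$ carry four inversions. The only non-zero pairings are $e_{ab}$ with $e_{ba'}$ and $e_{ab'}$ with $e_{b'a'}$, so the rank is four.
\end{itemize}
These blocks therefore contribute at least $|\kappa|-|\K|$, as required.

\emph{Type $C_n$.} Here $\sigma$ is trivial, so $\kappa=-\prod_{\alpha\in I}s_\alpha$ with $I$ a set of pairwise orthogonal simple roots. Thus $|\kappa|+|\K|=n^2+n-2|I|$. Write $\fb=\fb'\ltimes S^2\kk^n$, where $\fb'$ consists of the upper triangular matrices. As $\K$ is strongly orthogonal, $\eta$ is a block diagonal symmetric matrix. Up to scalars it has a block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for each short root of $I$, a last block $(0)$ if the long simple root is in $I$, and blocks $(1)$ elsewhere.

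The rank of $\eta$ is twice the rank of the map $y\mapsto y^{\mathsf T}\eta+\eta y$ on $\fb'$. The image contains all off-diagonal blocks, since every block of $\eta$ before the last is invertible. It has codimension one in each diagonal block coming from $I$, and contains the other diagonal blocks. So the rank of $\eta$ is $n(n+1)-2|I|$.
\end{proof}

\subsection{}\label{5.7}

In type $A$, a connected component of $\pi_i$ carries at most one loop of colour $i$. So every choice in \ref{5.2}(a) extends to a Coxeter pair. Here are two further consequences, in Bourbaki's numbering.

\begin{cor}
(i) The truncated Borel subalgebra of $\mathfrak{sl}_n$ has exactly $2^{\lfloor(n-1)/2\rfloor}$ equivalence classes of adapted pairs.

(ii) Let $\g$ be of type $C_n$ and $\pi_1=\pi$. The truncated parabolic $\fa$ admits an adapted pair if and only if
$$\pi\setminus\pi_2=\{\alpha_s,\alpha_{s+2},\dots,\alpha_{s+2m}\}$$
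for some $s\geq1$, $m\geq0$. In type $B_n$ this condition is necessary.
\end{cor}

\begin{proof}
(i) Here $W_0$ is trivial and $I_1=\pi$. There are two orientations for each of the $\lfloor(n-1)/2\rfloor$ orbits of $\sigma_1$ on the edges of the Dynkin diagram.

(ii) In both types $\sigma_1$ is trivial. So $I_1$ must contain $\pi\setminus\pi_2$ and have no two adjacent roots. Suppose that a connected component of $\pi_2$ with at least two roots lies between two roots of $\pi\setminus\pi_2$. Its two end roots form a component of $\mathscr G$ whose loops have colour $1$. One of them would lie in $I_1$, which is impossible. This proves necessity.

Conversely, put $\pi\setminus\pi_2$ in $I_1$ and the roots between its members in $I_2$. For $j<s/2$, put $\alpha_j$ in $I_1$ if $j$ is odd and $\alpha_{s-j}$ in $I_1$ if $j$ is even. If $s$ is even, put $\alpha_{s/2}$ in $I_2$. Put the roots after $\alpha_{s+2m}$ alternately in $I_2$ and $I_1$. This satisfies the conditions of \ref{5.2}.
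\end{proof}

Parabolics whose interior Levi blocks have size two are those studied in \cite{F}. By (ii), in types $B$ and $C$ there are no adapted pairs for parabolics outside this family.

\begin{rem}
In Yakimova's example $\pi_1$ has type $E_8$ and $\pi_2$ has type $E_7$. A two-colouring of the Dynkin diagram gives a Coxeter pair, yet by Theorem \ref{A} there is no adapted pair. So some hypothesis is needed in Theorem \ref{B}(iii).
\end{rem}

\section{The nilfibre.}

In this section $\q$ is of type $AC$.

\subsection{}\label{6.1}

We attach a polynomial $a_e\in S(\n_i)$ to every edge $e$ of $\mathscr G$ of colour $i$, and a second one $b_e\in S(\n_i)$ if $e$ is not a loop. We describe them for colour $1$. For colour $2$ apply the Chevalley involution.

In a component of type $C_n$, let $a_k$ be the $k$-th leading principal minor of the symmetric matrix of coordinates $x_{\varepsilon_u+\varepsilon_v}$. It is attached to the loop $\{\alpha_k\}$.

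In a component of type $A_{n-1}$, view $S(\mathfrak{gl}_n)$ as functions of a matrix $\xi$ through the trace form. For $k\leq n/2$, cut $\xi$ into blocks $\xi^{uv}$ of sizes $k,n-2k,k$. To the edge $\{\alpha_k,\alpha_{n-k}\}$ attach
$$a_k=\det\xi^{31},\qquad b_k=\tr\bigl(\adj(\xi^{31})\,\xi^{32}\xi^{21}\bigr),$$
the latter only for $k<n/2$. The derivative of $a_k$ at $\xi$ in the direction $\xi^2$ is
\begin{equation}\label{der}
\tr\bigl(\adj(\xi^{31})(\xi^2)^{31}\bigr)=a_k\,(\tr\xi^{11}+\tr\xi^{33})+b_k .
\end{equation}
It is a semi-invariant of the Borel subgroup, of the same weight as $a_k$.

In all cases $a_e$ is irreducible and $\n_i$-invariant. For $\gamma\in e$ its weight is $\varpi_\gamma-w_1\varpi_\gamma$ in colour $1$ and $w_2\varpi_\gamma-\varpi_\gamma$ in colour $2$.

\subsection{}\label{6.2}

\begin{prop}
The polynomials $a_e$ and $b_e$ together form a regular sequence.
\end{prop}

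\begin{proof}
Different simple factors involve disjoint variables, so we consider one factor. In type $C_n$, restrict to the $n$-dimensional space of matrices with entries $t_{u+v-1}$, where $t_j=0$ for $j>n$. If $t_1=\dots=t_{k-1}=0$, then $a_k=\pm t_k^k$. So the zero set meets this space only at the origin and has codimension $n$.

In type $A_{n-1}$ we must show that the zero set $\mathscr Z\subset\mathfrak{gl}_n$ has codimension at least $n-1$. By \eqref{der} it is stable under conjugation by upper triangular matrices. Set $m=\lfloor n/2\rfloor$. Let $M$ be the lower left $m\times m$ block of $\xi$, with rows numbered from the bottom, and let $M_k$ be its leading $k\times k$ submatrix.

There are finitely many orbits of blocks $M$, each containing a partial permutation matrix. Fix such an $M$, with every $M_k$ of corank $r_k\geq1$. Call a position $(u,v)$ \emph{free} if $M$ has no $1$ at any $(u,v')$ with $v'\leq v$, nor at any $(u',v)$ with $u'\leq u$. The other positions span the tangent space to the orbit, so its codimension is the number of free positions.

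If $r_k=1$, then $M_k$ has one zero row $p$ and one zero column $q$. Call $(p,q)$ the \emph{pair at $k$}. By \eqref{der} the equation $b_k=0$ becomes
\begin{equation}\label{pq}
(\xi^2)_{n+1-p,\,q}=0 .
\end{equation}

\emph{Claim. The number of free positions plus the number of distinct pairs is at least $2m$.}

Let step $k$ score the number of free positions with $\max(u,v)=k$, plus one if a pair occurs for the first time at $k$. Step $1$ scores two. Let $k>1$ and $r=r_{k-1}$. If column $k$ has no $1$ in rows before $k$, it meets the $r$ zero rows of $M_{k-1}$ in free positions. The same holds with rows and columns exchanged. There are three cases.
\begin{itemize}
\item If $r_k=r+1$, no new $1$ appears and the step scores $2r+1\geq3$.
\item If $r_k=r$, one new $1$ appears. If it is diagonal, the step scores at least $2r$. Otherwise there are at least $r$ free positions, and also a new pair when $r=1$. So the step scores at least two.
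\item If $r_k=r-1$, match this step with the last earlier step which raised the corank from $r-1$ to $r$. That step scored $2r-1$, so together they score at least four when $r\geq3$. Suppose $r=2$. Either the pair $(p,q)$ at $k$ is new, or it occurred at some $k_0<k$. In the latter case the $1$ in row $k$ lies in the other zero column $q'$ of $M_{k-1}$. Then $q'>k_0\geq q$, so $(k,q)$ is free. Again the two steps score at least four.
\end{itemize}
Distinct descents are matched with distinct ascents, so the claim follows.

If row $p$ or column $q$ of $M$ is non-zero, then the pair occurs only for $k<m$, and \eqref{pq} contains a linear term in an entry of one of the two diagonal $m\times m$ corner blocks of $\xi$. That entry occurs in the equation of no other pair. So these pairs impose independent conditions.

At most one pair has both row $p$ and column $q$ of $M$ zero, because any later pair coincides with it. If $n=2m$ we discard it and obtain codimension at least $2m-1$. If $n=2m+1$, its equation is $\xi_{n+1-p,\,m+1}\,\xi_{m+1,\,q}=0$. This is a further independent condition, and the codimension is at least $2m$.
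\end{proof}

\subsection{}\label{6.3}

For a component $C$ of $\mathscr G$ and a class $\Gamma\subset C$, set
$$a_C=\prod_{e\subset C}a_e^{|e\cap\Gamma|}.$$
This does not depend on the choice of $\Gamma$ and has weight $\delta_\Gamma$. If $C$ has no loop, let $y_C\in\h$ take the values $1$ and $-1$ on its two classes and $0$ on the other simple roots. These $y_C$ form a basis of $\h^{w_1}\cap\h^{w_2}$. By \eqref{der}, after adjusting the signs of the $b_e$, the rational function
$$z_C=y_C+\sum_{e\subset C}b_e/a_e$$
on $\s^*$ is $(\n_1\oplus\n_2)$-invariant of weight zero. Then $a_C':=a_Cz_C$ is a polynomial.

\begin{lemma}
The algebra $\gr Sy(\q)$ is freely generated by the $\ell$ polynomials $a_C$, $a_C'$.
\end{lemma}

\begin{proof}
By \eqref{der}, each $y\in\h^{w_i}$ can be completed to an $\n_i$-invariant $\tilde y$ by adding a linear combination of the $b_e/a_e$ of colour $i$. Under the restriction in (R3), the $b_e$ vanish, and the $a_e^{\pm1}$ generate the Laurent polynomials in the $x_\beta$, $\beta\in\K$. So $S(\fb_i)^{\n_i}$ lies in the algebra freely generated by the $a_e^{\pm1}$ and the $\tilde y$, for $y$ in a basis of $\h^{w_i}$.

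The elements of $S(\s)\subset S(\fb_1\oplus\fb_2)$ are invariant under translation by $(\mu,-\mu)$, $\mu\in\h^*$. Therefore
$$S(\s)^{\n_1\oplus\n_2}\subset\kk[a_e^{\pm1},z_C].$$

Let $f\in Sy(\q)$ be a weight vector. The weights of the $a_e$ under $H\times H$ are linearly independent. So by Lemma \ref{2.3}(i), $\gr f$ is a sum of polynomials of the form $\prod_ea_e^{m_e}\cdot R(z)$, each of weight orthogonal to $\pi_0$.

For $\alpha\in\pi_i$ and $e$ of colour $i$, the weight of $a_e$ pairs with $\alpha^\vee$ to give zero unless $\alpha\in e$. If $\alpha\in e$ it gives $\pm2$ for a loop and $\pm1$ otherwise, the sign depending on the colour. Orthogonality to $\pi_0$ thus means that $\prod_ea_e^{m_e}=\prod_Ca_C^{m_C}$ with $m_C\in\mathbb Z$.

Consider the divisor $a_e=0$, with $e\subset C$. The $z_{C'}$ with $C'\neq C$ are regular along it and remain algebraically independent on it, on account of the terms $y_{C'}$. If $C$ has no loop, then $z_C$ has a simple pole there, since $a_e$ does not divide $b_e$ by Proposition \ref{6.2}. Hence $m_C\geq\deg_{z_C}R$ if $C$ has no loop, and $m_C\geq0$ otherwise.

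This shows that $\gr Sy(\q)\subset\kk[a_C,a_C']$. The latter algebra has character $\prod_\Gamma(1-e^{\delta_\Gamma})^{-1}$, so Lemma \ref{3.2}(ii) gives equality.
\end{proof}

\subsection{}\label{6.4}

\begin{proof}[Proof of Theorem \ref{C}]
Consider a common zero of the $a_C$ and $a_C'$. In each component some $a_e$ vanishes. If $C$ has no loop, then
$$a_C'=y_C\,a_C+\sum_{e\subset C}b_e\prod_{e'\subset C,\ e'\neq e}a_{e'} .$$
So either two of the $a_e$ with $e\subset C$ vanish, or $a_e=b_e=0$ for one such edge. Altogether $\ell$ distinct members of the homogeneous regular sequence of \ref{6.2} vanish. Thus the zero set of the $a_C,a_C'$ has codimension at least $\ell$.

By Lemma \ref{6.3} there are homogeneous $f_1,\dots,f_\ell\in Sy(\q)$ having these polynomials as top components, and they generate $Sy(\q)$. Dimension is unchanged on passing to the associated graded ring, so
$$\dim S(\q)/(f_1,\dots,f_\ell)\leq\dim\q-\ell .$$
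Hence the $f_j$ form a regular sequence in $S(\q)$. They lie in $S(\fa)$, so they form a regular sequence there too, and $\mathscr N(\fa)$ is a complete intersection of codimension $\ell=\ell(\fa)$.

A polynomial ring is free over the subalgebra generated by a homogeneous regular sequence, which gives the assertion for $S(\q)$. Finally, symmetrisation shows that the semicentre of $U(\q)$ has associated graded algebra $Sy(\q)$ for the canonical filtration. So a homogeneous basis of $S(\q)$ over $Sy(\q)$ lifts to a basis of $U(\q)$ over its semicentre.
\end{proof}

\end{document}
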